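\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Zas}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ca}{\check\alpha}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Uniform finiteness for the quantum K-theory of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every term in a quantum K-theoretic product of Schubert classes of total codimension $N$ on a flag manifold $G/P$ has degree at most $N^3/3+O(N^2)$, with an absolute implied constant. Thus the finiteness theorem of Anderson, Chen, and Tseng holds uniformly in $G$ and $P$. The coefficient $1/3$ is optimal, the optimal coefficient in type A is $1/12$, and the growth is cubic already for two factors. The upper bound comes from the poles of volume forms on zastava spaces, and the lower bound from a chip-firing game.
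\end{abstract}

\maketitle

Fix a parabolic subgroup $P$ of a simply connected complex semisimple group $G$, and a maximal torus $T\subseteq P$. Anderson, Chen, and Tseng proved that a product of Schubert classes in $QK_T(G/P)$ has only finitely many terms \cite{act}. The purpose of this article is to bound those terms by the codimensions of the factors alone, with no reference to $G$ or $P$, and to find the true size of such a bound. Write $\OO^w$ for the Schubert class of codimension $\ell(w)$, and set $\deg Q^d=\int_d c_1(G/P)$.

\begin{thm*}
Suppose $\ell(u_1)+\cdots+\ell(u_m)\le N$. Then every term $Q^d\OO^w$ of the product $\OO^{u_1}\star\cdots\star\OO^{u_m}$ in $QK_T(G/P)$ satisfies
\[
 \ell(w)+\deg Q^d\le \tfrac13N^3+162N^2+540N.
\]
In type {\rm A}, the coefficient $\frac13$ may be replaced by $\frac1{12}$. Neither of these leading coefficients can be lowered, and the exponent $3$ cannot be lowered even for $m=2$.
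\end{thm*}

The upper bound is Theorem~\ref{t.main} below, and the examples are in Proposition~\ref{p.sharp}. The number of terms is also bounded by a function of $N$. We do not determine the best coefficient of $N^2$, nor the best leading coefficient for exactly two factors.

In equivariant quantum cohomology, the grading gives $\ell(w)+\deg Q^d\le N$. The quantum K-ring is only filtered, and non-equivariantly the filtration gives the reverse inequality. The theorem shows how much of the cohomological dimension constraint survives in K-theory.

Finiteness was first established for Grassmannians by Buch and Mihalcea \cite{bm}, and then for further spaces of Picard rank one by Buch, Chaput, Mihalcea, and Perrin \cite{bcmp1,bcmp2}. Kato proved it for $G/B$ \cite{k1}, and the general case is in \cite{act}; see also \cite{k2}. The degrees in each product are known for cominuscule varieties \cite{bcmp3} and for incidence varieties \cite{xu}. For other spaces one can read off bounds from Kato's comparison with the affine Grassmannian, or from the Chevalley formula of Lenart, Naito, and Sagaki \cite{lns}, but the bounds obtained directly in this way grow with the rank. In ordinary K-theory, Anderson proved a finiteness theorem in infinite rank, for back stable Grothendieck polynomials \cite{a}. We know of no earlier bound on the quantum degrees that is independent of $G$.

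The proof begins with the recent positivity theorem of Buch, Chaput, Mihalcea, and Perrin \cite{bcmp4}, which reduces the problem to products of line bundles. Their vanishing argument also shows that each term of such a product is detected by a volume form, with controlled poles, on a space of rational curves. As in \cite{act}, a construction of Woodward \cite{w} lets us pass from $G/P$ to $G/B$, where these spaces are birational to zastava spaces.

The main new step is Proposition~\ref{p.key}. We expand an arbitrary volume form in the coordinates of \cite{fkmm,bdf} and select an extremal monomial. Comparing its poles along the diagonals with its growth at infinity gives a family of inequalities on $d$, valid in every type. (The quadratic expression that appears is familiar from the monopole formula for Coulomb branches \cite{bfn}, though we do not use that theory.) A suitable sum of these inequalities, formed in Appendix~\ref{app}, no longer involves the rank.

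For the lower bound, we show that quantum products of line bundles contain the outcome of a chip-firing game on the Dynkin diagram. On a path, the cubic length of this game was found in \cite{alsstw}.

\section{Background}

\subsection{Roots and coroots}
Fix opposite Borel subgroups $B$ and $B^-$ with $B\cap B^-=T$ and $B\subseteq P$. Let $I$ be the set of nodes of the Dynkin diagram, and $I_P\subseteq I$ the subset corresponding to $P$. The simple roots, simple coroots, and fundamental weights are $\alpha_i$, $\ca_i$, and $\varpi_i$, and $\rho=\sum\varpi_i$. For $d=\sum d_i\ca_i$, put $|d|=\sum d_i$. Inequalities, minima, and positive parts $d_+$ in the coroot lattice are taken coordinatewise.

Choose a Weyl-invariant inner product $(\;,\;)$ on the span of the coroots, and set
\[
 g(d)=\tfrac12(d,d),\qquad e_i=g(\ca_i),\qquad\text{so that}\qquad (d,\ca_i)=e_i\pair{d}{\alpha_i}.
\]
The {\em support} of $d$ is the set of $i$ with $d_i\ne0$. The support of an element of the Weyl group $W$ is the set of nodes in a reduced word for it.

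\subsection{Schubert classes}
Let $X=G/P$, and let $W^P$ be the set of minimal coset representatives. For $w\in W^P$, put $X^w=\overline{B^-wP/P}$, $X_w=\overline{BwP/P}$, and $\OO^w=[\OO_{X^w}]$. Let $\widetilde X_w\to X_w$ be a Bott--Samelson resolution, with normal crossings boundary $\partial$. The coefficient of $\OO^w$ in a class $a\in K_T(X)$ is $\chi(\widetilde X_w,\,a\otimes\OO(-\partial))$. There is an ample effective divisor on $\widetilde X_w$ with support $\partial$. For these facts, see \cite{bk} and \cite[\S1.4 and Lemma~5.1]{bcmp4}.

Let $V_i$ be the irreducible representation with highest weight $\varpi_i$. For $i\notin I_P$, let $P_i$ be the pullback of $\OO(-1)$ under $X\to\PP(V_i)$. Up to a character of $T$, the class of $P_i$ is $1-\OO^{s_i}$. A curve class $d$ on $X$ has coordinates $d_i$ for $i\notin I_P$. On $G/B$ we have $\deg Q^d=2|d|$.

\subsection{Quantum K-theory and positivity}
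The ring $QK_T(X)$ is $K_T(X)[[Q]]$, with the product determined by
\[
 (\!(a\star b,c)\!)=\sum_d Q^d\chi\bigl(\Mbar_{0,3}(X,d),\,\ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c\bigr).
\]
Here the {\em quantum metric} $(\!(a,c)\!)$ is the right-hand side for $b=1$. We say that $Q^d\OO^w$ {\em occurs} in an element of $QK_T(X)$, or is a {\em term} of it, if its coefficient is nonzero.

We use the following theorem from \cite[Theorem~1.1]{bcmp4}. (For $G/B$, see also \cite{posB}.)

\begin{theorem}\label{t.pos}
The coefficient of $Q^d\OO^w$ in $\OO^u\star\OO^v$, multiplied by $(-1)^{\ell(w)+\deg Q^d-\ell(u)-\ell(v)}$, is a polynomial in the elements $\mathrm{e}^{-\alpha_i}-1$ with nonnegative integer coefficients.
\end{theorem}

\begin{lemma}\label{l.div}
If $\ell(u_1)+\cdots+\ell(u_m)=N$, there is a quantum product of $N$ divisor classes $\OO^{s_i}$ in which every term of $\OO^{u_1}\star\cdots\star\OO^{u_m}$ occurs.
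\end{lemma}

\begin{proof}
The sum of the Schubert divisors is ample, so some monomial of degree $\ell(u)$ in them has nonzero intersection number with $X_u$. Hence $\OO^u$ occurs in a quantum product of $\ell(u)$ divisor classes. Choose such a product for each $u_j$, and multiply these together. By Theorem~\ref{t.pos}, there is no cancellation in the expansion.
\end{proof}

\subsection{Quasimaps and products of line bundles}\label{ss.qm}
The stack $M_d=\Mbar_{0,3}(X,d)$ is smooth, proper, and irreducible, with normal crossings boundary \cite{fp,kp}. The map $\ev=\ev_3\colon M_d\to X$ is a locally trivial fibration, compatibly with the boundary. For $0<\gamma\le d$, let
\[
 D_\gamma\cong M_{d-\gamma}\times_X\Mbar_{0,2}(X,\gamma)
\]
be the divisor where the third marked point lies alone on a tail of degree $\gamma$. Put $D=\sum D_\gamma$.

Stabilization maps each source curve to $\PP^1$, sending the marked points to $0,1,\infty$. For $i\notin I_P$, replacing the contracted components by base points defines Givental's morphism
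\[
 M_d\to\PP\bigl(V_i\otimes\CC[z]_{\le d_i}\bigr).
\]
Let $\LL_i$ be the pullback of $\OO(1)$. The coefficient of $z^{d_i}$ is a section of $\LL_i\otimes\ev^*P_i$. Its zero divisor is denoted $\Delta_i$, and $\sum\Delta_i$ has support $D$; see \cite[\S3]{bcmp4}. For a dominant weight $c=\sum_{i\notin I_P}c_i\varpi_i$, put $\LL^c=\bigotimes\LL_i^{c_i}$ and
\[
 \bP_c=\sum_dQ^d\,\ev_*\bigl[\LL^{-c}(-D)\bigr]\in QK_T(X).
\]
The coefficient of $Q^0$ is the classical product $\prod P_i^{c_i}$. The next lemma restates results of Iritani, Milanov, and Tonita \cite{imt}, which we use equivariantly as in \cite{act}.

\begin{lemma}\label{l.mult}
We have $\bP_c\star\bP_{c'}=\bP_{c+c'}$.
\end{lemma}

\begin{proof}
In the K-theory of $M_d$ we have
\[
 1=[\OO(-D)]+\sum_\gamma\Bigl[\OO_{D_\gamma}\Bigl(-\sum_{\gamma'>\gamma}D_{\gamma'}\Bigr)\Bigr].
\]
On $D_\gamma$, the bundle $\LL^c$ and the divisor $\sum_{\gamma'>\gamma}D_{\gamma'}$ are the pullbacks of $\LL^c$ and $D$ from $M_{d-\gamma}$. Therefore
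\begin{equation}\label{e.pairing}
 (\!(\bP_c,b)\!)=\sum_dQ^d\chi(M_d,\LL^{-c}\otimes\ev^*b).
\end{equation}
Let $\mathcal A_i$ be the $q$-shift operators of \cite[\S2.5]{imt}, and put $a_c=\prod\mathcal A_i^{c_i}(1)$. The localization computation in \cite[\S2.6]{imt} expresses $(\!(a_c,b)\!)$ as the right-hand side of \eqref{e.pairing}, computed $\CC^*$-equivariantly on the graph space with marked points over $0$ and $\infty$. That space has rational singularities and is a birational image of $M_d$. Hence $\bP_c=a_c|_{q=1}$. By \cite[Corollary~2.9]{imt}, each $\mathcal A_i|_{q=1}$ commutes with quantum multiplication, so it is multiplication by $\bP_{\varpi_i}$.
\end{proof}

We will see in Corollary~\ref{c.classical} that $\bP_{\varpi_i}=P_i$.

\section{Coefficients and volume forms}

\subsection{A criterion for nonvanishing}
Put $Y_{w,d}=M_d\times_X\widetilde X_w$. This is a smooth, proper, irreducible stack. Let $E$ be the sum of the pullbacks of $D$ and $\partial$, a reduced normal crossings divisor. The following argument is that of \cite[\S\S4, 7]{bcmp4}, with an additional nef twist.

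\begin{lemma}\label{l.forms}
The term $Q^d\OO^w$ occurs in $\bP_c$ if and only if $\omega_{Y_{w,d}}(E)\otimes\LL^c$ has a nonzero section.
\end{lemma}

\begin{proof}
The coefficient is $\chi(Y_{w,d},\LL^{-c}(-E))$. Choose an effective divisor $A_0$ on $\widetilde X_w$, with support $\partial$, such that $\OO(A_0)\otimes\bigotimes P_i$ is ample. Then $A=A_0+\sum\Delta_i$ has support $E$. It is nef and big, because $\OO(A)$ is the pullback of an ample bundle under the generically finite map
\[
 Y_{w,d}\to\widetilde X_w\times\prod_{i\notin I_P}\PP\bigl(V_i\otimes\CC[z]_{\le d_i}\bigr).
\]
For small $\epsilon>0$, the class of $\LL^c(E)$ is thus the sum of the nef and big class $c_1(\LL^c)+\epsilon A$ and the divisor $E-\epsilon A$, whose coefficients lie strictly between $0$ and $1$. Apply Kawamata--Viehweg vanishing \cite[Theorem~2.70]{km} on the coarse space, as in \cite[Proposition~4.3]{bcmp4}. It shows that $\LL^{-c}(-E)$ has cohomology only in the top degree. Serre duality finishes the proof.
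\end{proof}

\subsection{From a parabolic to the Borel subgroup}

\begin{lemma}\label{l.lift}
Suppose $Q^d\OO^w$ occurs in $\bP_c$ on $G/P$. Then there are lifts $\tilde w\in wW_P$ and $\tilde d$ of $w$ and $d$, with
\[
 \ell(\tilde w)+2|\tilde d|=\ell(w)+\deg Q^d,
\]
such that $Q^{\tilde d}\OO^{\tilde w}$ occurs in $\bP_c$ on $G/B$.
\end{lemma}

\begin{proof}
By \cite[Theorem~3]{w}, there are a parabolic $P'$ between $B$ and $P$, and lifts $d'$ and $\tilde d$ of $d$, for which the natural maps
\begin{align*}
 \mathrm{Hom}_{\tilde d}(\PP^1,G/B)&\to\mathrm{Hom}_{d'}(\PP^1,G/P')\times_{G/P'}G/B,\\
 \mathrm{Hom}_{d'}(\PP^1,G/P')&\to\mathrm{Hom}_{d}(\PP^1,G/P)
\end{align*}
are birational. Here we evaluate at $\infty$. Being $G$-equivariant, these maps remain birational over each point of $G/B$ and of $G/P$, respectively.

Let $w'$ be the minimal representative of the longest coset in $W_P/W_{P'}$, and put $\tilde w=ww'$. The cell $B\tilde wB/B$ maps isomorphically onto a dense open subset of the preimage of $BwP/P$ in $G/P'$. Concatenating reduced words gives a morphism $\widetilde X_{\tilde w}\to\widetilde X_w$, and hence a birational morphism $Y_{\tilde w,\tilde d}\to Y_{w,d}$. Comparing dimensions gives the displayed equality.

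This morphism pulls $\LL^c$ back to $\LL^c$, and the preimage of $E$ is contained in $E$. Logarithmic forms therefore pull back to logarithmic forms. Now apply Lemma~\ref{l.forms} to both spaces.
\end{proof}

\section{Volume forms on the zastava space}

In this section, except in Corollary~\ref{c.classical}, we take $X=G/B$ and assume that some $Q^d\OO^w$ with $d\neq0$ occurs in $\bP_c$. Put $Y_d=\ev^{-1}(B/B)\subseteq M_d$. Restrict the section given by Lemma~\ref{l.forms} to a general fiber of $Y_{w,d}\to\widetilde X_w$. This produces a nonzero form
\[
 \eta\in H^0\Bigl(Y_d,\;\omega_{Y_d}\bigl(D+\textstyle\sum c_i\Delta_i\bigr)\Bigr).
\]

\subsection{Coordinates}
The maps $f\colon\PP^1\to G/B$ with $f(\infty)=B/B$, called {\em based maps}, form a dense open subset of $Y_d$. Let $v_i\in V_i$ be a highest weight vector. A based map is given by polynomials $F_i(z)\in V_i[z]$ with leading terms $z^{d_i}v_i$. The {\em zastava space} $\Zas_d$ is the closure of the set of based maps in the affine space of such tuples.

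Let $p_i(z)$ and $r_i(z)$ be the coefficients of $v_i$ and $s_iv_i$ in $F_i(z)$. Index the roots $z_a$ of all the $p_i$ by a set $A$ of size $|d|$. Say that $a$ has {\em color} $i(a)=i$ if $z_a$ is a root of $p_i$, and put $y_a=r_{i(a)}(z_a)$. We abbreviate $\ca_{i(a)}$ and $e_{i(a)}$ to $\ca_a$ and $e_a$. The {\em degree} of a subset $S\subseteq A$ is $\sum_{a\in S}\ca_a$.

We need two standard facts \cite{fkmm,bfg,bdf}. First, $\Zas_{k\ca_i}$ is the affine space of pairs $(p_i,r_i)$, with $p_i$ monic of degree $k$ and $\deg r_i<k$. Second, there is {\em factorization}: over a splitting of the roots into two disjoint configurations of degrees $d'$ and $d''$, the space $\Zas_d$ is isomorphic to $\Zas_{d'}\times\Zas_{d''}$, with $r_i/p_i=r_i'/p_i'+r_i''/p_i''$. In particular, $(z_a,y_a)_{a\in A}$ are coordinates on the space of points of $\Zas_d$ with distinct, labeled roots.

Let $v$ be a divisorial valuation of $\CC(z_a,y_a)$. Write $\mathrm{a}_v(\eta)=1+\operatorname{ord}_v(\eta)$, and let $v(F_i)\le0$ be the least valuation of a coefficient of $F_i$. Then $v(\Delta_i)=-v(F_i)$. Since $Y_d$ is smooth and $D$ has normal crossings, we obtain
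\begin{equation}\label{e.val}
 \mathrm{a}_v(\eta)\ge\sum c_i\,v(F_i),\qquad\text{and}\qquad
 \mathrm{a}_v(\eta)>0\ \text{ if all }v(F_i)=0.
\end{equation}
By the second statement, $\eta$ is regular on the smooth locus of $\Zas_d$. So it has a finite expansion
\[
 \eta=\sum_{m\in\ZZ_{\ge1}^A}\varphi_m(z)\,y^m\;\bigwedge_{a\in A}\Bigl(dz_a\wedge\frac{dy_a}{y_a}\Bigr),
\]
in which the $\varphi_m$ have poles only along the diagonals $z_a=z_b$. From now on, fix an exponent $m$ that maximizes $\sum m_a^2$ subject to $\varphi_m\ne0$.

We will apply \eqref{e.val} to monomial valuations. If $v$ is monomial in coordinates $t_1,\dots,t_n$, then $\mathrm{a}_v(\varphi\bigwedge dt_k/t_k)=v(\varphi)$, and the valuation of a polynomial is the least valuation of its monomials.

\subsection{Poles along the diagonals}

\begin{lemma}\label{l.poles}
The pole of $\varphi_m$ along $z_a=z_b$ has order at most
\[
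 k_{ab}=\begin{cases}
 |m_a-m_b|&\text{if }i(a)=i(b),\\
 -(\ca_a,\ca_b)\min(m_a/e_a,\;m_b/e_b)&\text{if }i(a)\ne i(b).
 \end{cases}
\]
\end{lemma}

\begin{proof}
First suppose $i(a)=i(b)=i$. By factorization, $\Zas_d$ is smooth over a general point of the diagonal. As coordinates we may take the coefficients of $(z-z_a)(z-z_b)$, those of $r_i$ modulo this quadratic, and the remaining pairs $(z_{a'},y_{a'})$. Their volume form is $\pm\bigwedge(dz\wedge dy)$. Hence $\eta/\bigwedge(dz\wedge dy)$ is a polynomial in $y_a$, $(y_a-y_b)/(z_a-z_b)$, and the other $y_{a'}$, whose coefficients have no pole along $z_a=z_b$.

Consider the part of this polynomial coming from exponents that agree with $m$ outside $\{a,b\}$ and have the same sum. Suppose it has a pole of order $k>0$. Its leading coefficient is then divisible by $(y_a-y_b)^k$, so it contains two monomials whose $y_a$-exponents differ by at least $k$. By the choice of $m$, the $a$-entries of all these exponents lie between $m_a$ and $m_b$. Thus $k\le|m_a-m_b|$.

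Now suppose $i(a)=i$ and $i(b)=j$ are distinct. Put $n=-\pair{\ca_j}{\alpha_i}=-(\ca_i,\ca_j)/e_i$. Use $z_b-z_a$ as a coordinate in place of $z_b$. Let $v$ be the monomial valuation with $v(z_b-z_a)=1$, $v(y_a)=n$, and all other weights zero. We claim that $v(F_k)=0$ for every $k$. Granting this, \eqref{e.val} gives $1+v(\varphi_m)+nm_a>0$. So the pole has order at most $nm_a$, and exchanging $a$ and $b$ proves the lemma.

To prove the claim, we may assume $d=\ca_i+\ca_j$ by factorization, and $z_a=0$ by translation. In a weight basis, the coefficients of the $F_k$ are then monomials in $z_b,y_a,y_b$, since they are homogeneous for $T$ and for the scaling of $z$. It is therefore enough to find one arc of based maps along which the orders of $z_b,y_a,y_b$ are a positive multiple of $(1,n,0)$.

Evaluation at $0$ is $B$-equivariant on $Y_d$ and on each boundary divisor. By Kleiman transversality, the preimage in any of these of a $B^-$-orbit of codimension $k$ is empty or of pure codimension $k$. A chain of two Schubert lines, suitably translated, joins $B$ to $s_js_iB$ in degree $d$. It follows that there is a based map $f$ with $f(0)\in B^-s_js_iB/B$. It also follows that there is an arc through $f$ on which $z_a=0$ and $z_b$ is not identically zero.

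Along this arc, the value at $0$ stays in $X^{s_i}$. A slice in $X^{s_i}$ to the cell of $s_js_i$ is the curve $x_{\alpha_j}(t)s_js_iB$, where $x_{\alpha_j}$ is the root subgroup. On $X^{s_i}$, the Pl\"ucker coordinates of $v_j$ and of $s_iv_i$ are $B^-$-semi-invariant. On the slice they are nonzero multiples of $t$ and $t^n$. Hence $y_a=r_i(0)$ is a unit times $p_j(0)^n=(-z_b)^n$. Finally, $y_b=r_j(0)$ is nonzero at $f$, because $F_j(0)\in B^-s_jv_j$ there. This is the required arc.
\end{proof}

\subsection{Growth at infinity}
For $S\subseteq A$, let $\deg_S$ denote the total degree of a rational function in the variables $z_a$, $a\in S$.

\begin{lemma}\label{l.infty}
If $S\subseteq A$ is nonempty of degree $\gamma$, then
\[
 |\gamma|+\deg_S\varphi_m+\sum_{a\in S}m_ad_{i(a)}+\sum_{a\notin S}m_a\gamma_{i(a)}\le\pair{\gamma}{c}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the monomial valuation that gives $(z_a,y_a)$ the weights $(-1,-d_{i(a)})$ for $a\in S$, and $(0,-\gamma_{i(a)})$ for $a\notin S$. The left-hand side is at most $-\mathrm{a}_v(\eta)$. By \eqref{e.val}, it suffices to show that $v(F_i)=-\gamma_i$.

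A general point of $D_\gamma\cap Y_d$ has two components. The tail is a based map $f'$ of degree $\gamma$, with the node at $0$. Write $f'(0)=uB$, with $u$ in the unipotent radical of $B^-$. The main component is then $uf''$, for a based map $f''$ of degree $d-\gamma$. Along an arc smoothing the node, with parameter $\tau$, we have
\[
 \tau^{d_i}F_i(z/\tau)\to z^{d_i-\gamma_i}F_i'(z),\qquad
 \tau^{\gamma_i}F_i(z)\to p_i'(0)\,uF_i''(z).
\]
The element $u$ does not change $p_i''$, and it changes $r_i''$ by a multiple of $p_i''$. Labeling by $S$ the roots that tend to infinity, we find
\[
 (z_a,y_a)\sim
 \begin{cases}
 \bigl(\tau^{-1}z_a',\ \tau^{-d_i}(z_a')^{d_i-\gamma_i}y_a'\bigr)&\text{if }a\in S,\\
 \bigl(z_a'',\ \tau^{-\gamma_i}p_i'(0)\,y_a''\bigr)&\text{if }a\notin S,
 \end{cases}
\]
where $i=i(a)$. As $f'$ and $f''$ vary, the leading coefficients fill a dense subset of $\CC^{2|d|}$. So the order of each coefficient of $F_i$ along a general such arc is its value under $v$. The second limit above now gives $v(F_i)=-\gamma_i$.
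\end{proof}

\subsection{Inequalities for the degree}
Call an element $\gamma$ of the coroot lattice {\em admissible for $d$} if $0\le\gamma\le d$, and $\pair{\gamma}{\alpha_j}\ge0$ for every $j$ with $\gamma_j<d_j$.

\begin{proposition}\label{p.key}
Suppose $Q^d\OO^w$ occurs in $\bP_c$ on $G/B$. Then every nonzero admissible $\gamma$ satisfies
\begin{equation}\label{e.key}
 |\gamma|+\sum_j(d_j-\gamma_j)\pair{\gamma}{\alpha_j}<\pair{\gamma}{c}.
\end{equation}
\end{proposition}

\begin{proof}
Form $S$ by taking, in each color $i$, the $\gamma_i$ elements $a$ with the largest $m_a$. By Lemma~\ref{l.poles}, we have $\deg_S\varphi_m\ge-\sum k_{ab}$, where the sum is over unordered pairs meeting $S$. The last two sums in Lemma~\ref{l.infty} add up to $\sum m_a$, taken over ordered pairs $(a,b)$ of equal color that meet $S$, including those with $a=b$. Since $m_a+m_b-|m_a-m_b|=2\min(m_a,m_b)$, we obtain
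\[
 |\gamma|+\frac12\sum_{\substack{(a,b)\in A\times A\\ a\in S\text{ or }b\in S}}(\ca_a,\ca_b)\min\Bigl(\frac{m_a}{e_a},\frac{m_b}{e_b}\Bigr)\le\pair{\gamma}{c}.
\]
For real $s>0$, let $\mu(s)$ be the degree of the set $\{a: m_a/e_a>s\}$. By the choice of $S$, the part of this set outside $S$ has degree $\nu(s)=(\mu(s)-\gamma)_+$. The inequality becomes
\[
 |\gamma|+\int_0^\infty\bigl(g(\mu(s))-g(\nu(s))\bigr)\,ds\le\pair{\gamma}{c}.
\]

Put $\sigma=\mu-\nu=\min(\mu,\gamma)$. The vectors $\nu$ and $\gamma-\sigma$ are nonnegative with disjoint supports, so $(\nu,\gamma-\sigma)\le0$. Therefore
\[
 g(\mu)-g(\nu)=g(\sigma)+(\nu,\sigma)\ge g(\sigma)+(\nu,\gamma)=g(\sigma)+\sum_j\nu_j\,e_j\pair{\gamma}{\alpha_j}.
\]
If $\nu_j>0$, then $\gamma_j<d_j$, so every summand is nonnegative. All $m_a$ are at least $1$, so $\nu_j(s)=d_j-\gamma_j$ for $s<1/e_j$. Finally, $g(\sigma(s))=g(\gamma)>0$ for small $s$. Integrating gives \eqref{e.key}.
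\end{proof}

As a first consequence we recover \cite[Lemmas~6 and~6$^+$]{act}, the second of which is stated there in simply laced types.

\begin{corollary}\label{c.classical}
On any $G/P$, if all $c_i\le1$, then $\bP_c$ is the classical product $\prod P_i^{c_i}$. For every dominant $c$, the class $\bP_c$ is the quantum product of the $P_i$, with multiplicities $c_i$.
\end{corollary}

\begin{proof}
Suppose all $c_i\le1$. A term with $d\ne0$ would lift to $G/B$ by Lemma~\ref{l.lift}. Taking $\gamma=\tilde d$ in \eqref{e.key} would give $|\tilde d|<\pair{\tilde d}{c}\le|\tilde d|$. The second statement follows from the first and Lemma~\ref{l.mult}.
\end{proof}

\section{Chip-firing and terms of large degree}

In this section $G$ is simply laced and $X=G/B$. We identify roots with coroots, and normalize $(\;,\;)$ so that $e_i=1$. We work non-equivariantly, since a term that occurs in $QK(X)$ also occurs in $QK_T(X)$.

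View a dominant weight $c$ as a configuration with $c_i$ chips on node $i$. If $c_i\ge2$, the node may {\em fire}: it loses two chips, and each neighbor gains one. This replaces $c$ by $c-\alpha_i$.

\begin{lemma}\label{l.chips}
For every dominant $c$, the class $\bP_c$ has a term $Q^d\cdot1$ with $|d|\ge(c-\rho,\rho)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of nonnegative combinations of the classes $(-1)^{\ell(w)}Q^d\OO^w$. It contains each $P_i=1-\OO^{s_i}$. It is closed under $\star$ by Theorem~\ref{t.pos}, because $\deg Q^d$ is even.

The curves of degree $\ca_i$ are the fibers of a $\PP^1$-bundle $\pi_i$. Put $\delta_i=\pi_i^*\pi_{i*}$. By the definition of $\star$, the coefficient of $Q_i$ in $a\star b$ is $\delta_i(a)\delta_i(b)-\delta_i(ab)$. We have $\delta_i(P_i)=0$ and $\delta_i(P_i^2)=-\prod_jP_j$, where $j$ runs over the neighbors of $i$. By Corollary~\ref{c.classical}, the coefficient of $Q_i$ in $P_i\star P_i$ is therefore $\bP_{2\varpi_i-\alpha_i}$. Removing this part of $P_i\star P_i$ leaves an element of $\mathcal C$. Multiplying by $\bP_{c-2\varpi_i}$, we get
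\[
 \bP_c-Q_i\,\bP_{c-\alpha_i}\in\mathcal C\qquad\text{whenever }c_i\ge2.
\]

Fire nodes for as long as possible. Each firing lowers $(c,\rho)$ by $1$ and keeps $c$ dominant, so the game stops, at a weight $c'=c-d$ with all $c_i'\le1$. Then $\bP_c-Q^d\bP_{c'}\in\mathcal C$, and $1$ occurs in $\bP_{c'}\in\mathcal C$. So $Q^d\cdot1$ occurs in $\bP_c$, and $|d|=(c-c',\rho)\ge(c-\rho,\rho)$.
\end{proof}

\begin{proposition}\label{p.sharp}
Let $N\ge4$ and $k\ge1$.
\begin{enumerate}
\item In type {\rm D}$_N$, some product of at most $N$ divisor classes has a term with $\deg Q^d\ge(N^3-7N)/3$.
\item In type {\rm A}$_{N-1}$, some such product has a term with $\deg Q^d\ge(N^3-N)/12$.
\item In type {\rm A}$_{3k-1}$, there are $u$ and $v$, each of length at most $3k$, such that $\OO^u\star\OO^v$ has a term with $\deg Q^d\ge3k^3/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every term of $\bP_{N\varpi_i}=(1-\OO^{s_i})^{\star N}$ occurs in a product of at most $N$ divisor classes. For (1), take $c=N\varpi_{N-2}$ in Lemma~\ref{l.chips}. Then
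\[
 (c-\rho,\rho)=N\Bigl(\frac{N(N-1)}2-1\Bigr)-\frac{(N-1)N(2N-1)}6=\frac{N^3-7N}6.
\]
In type A$_{n-1}$ we have $2(\varpi_j,\rho)=j(n-j)$. For (2), take $c=N\varpi_{\lfloor N/2\rfloor}$, which gives $2(c-\rho,\rho)=N\lfloor N^2/4\rfloor-(N^3-N)/6\ge(N^3-N)/12$.

For (3), let $J$ be the set of nodes not divisible by $3$, and put $\varpi_J=\sum_{j\in J}\varpi_j$. We have $\omega_{\widetilde X_u}(\partial)\cong\bigotimes_{i\in I}P_i$ by \cite[Proposition~2.2.2]{bk}. By Lemma~\ref{l.forms}, if $\OO^u$ occurs in $\bP_{\varpi_J}=\prod_{j\in J}P_j$, then $\bigotimes_{i\notin J}P_i$ has a nonzero section on $\widetilde X_u$. The dual of this bundle is globally generated, so the bundle is trivial there. Hence $u$ lies in $W_J=(S_3)^k$, and $\ell(u)\le3k$. Now apply Lemma~\ref{l.chips} to $\bP_{2\varpi_J}=\bP_{\varpi_J}\star\bP_{\varpi_J}$, using
\[
 2(2\varpi_J-\rho,\rho)=\frac{27k^3-3k}{6}-2\cdot\frac{9(k^3-k)}6\ge\frac{3k^3}2.\qedhere
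\]
\end{proof}

\section{Uniform finiteness}

Proposition~\ref{p.key} controls $d$. To control $w$, we show that multiplication by a divisor spreads only a bounded distance along the Dynkin diagram.

We use the following consequence of the Chevalley formula for $QK_T(G/B)$ \cite{lns}, applied to the reverse of the lexicographic chain of \cite[\S4]{lp}. Number the nodes $1,\dots,r$ in any way. For a positive root $\beta$, write $\check\beta=\sum b_j\ca_j$. List the pairs $(\beta,l)$ with $0\le l<b_k$ in decreasing lexicographic order of the vectors $(l,b_1,\dots,b_r)/b_k$. Then each term $Q^e\OO^y$ of $\OO^{s_k}\star\OO^x$ comes from a path
\[
 x=x_0,\ x_1,\ \dots,\ x_p=y,\qquad x_t=x_{t-1}s_{\beta_t},
\]
whose roots $\beta_t$ form a subsequence of the list. Each step is either a Bruhat cover or lowers the length, and $e$ is the sum of the $\check\beta_t$ over the steps of the second kind.

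\begin{lemma}\label{l.support}
Let $Q^d\OO^w$ be a term of $\OO^{s_{k_1}}\star\cdots\star\OO^{s_{k_N}}$ on $G/B$. Then $w$ and $d$ are supported on a set of at most $8N$ nodes, each connected component of which contains some $k_t$. In particular, $\ell(w)\le128N^2$.
\end{lemma}

\begin{proof}
Multiply by one divisor $\OO^{s_k}$ at a time, and follow paths leading to the given term. Each root used has connected support containing $k$. We show that the union of these supports grows by at most $8$ nodes with each multiplication. This is clear if $k$ belongs to an exceptional factor of $G$, so suppose the factor is classical.

Let $K$ consist of $k$ and the nodes used so far. For a node $j$ of this factor, define its {\em depth} to be the number of nodes outside $K$ on the path from $k$ to $j$, including $j$. The depth of a root is the largest depth in its support. Number the nodes in order of decreasing depth. Since $b_k\le2$, the list consists of at most two blocks, with $l/b_k=1/2$ and $l/b_k=0$. Within each block the depth is weakly decreasing.

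A Bruhat cover adds at most one node to the support of $x_t$, and a step that lowers the length adds none. So the support of $\beta_t$ contains at most one node not used before. It follows that the first root taken from the first block has depth at most $1$, and so do all later roots from that block. Likewise, all roots taken from the second block have depth at most $2$. The diagram has at most three leaves, so there are at most three nodes outside $K$ of each depth. Counting $k$, at most $7$ nodes are added.

For the last statement, note that a root system of rank $n$ has at most $2n^2$ positive roots.
\end{proof}

\begin{theorem}\label{t.main}
Let $u_1,\dots,u_m\in W^P$ satisfy $\sum\ell(u_j)\le N$. If $Q^d\OO^w$ occurs in $\OO^{u_1}\star\cdots\star\OO^{u_m}\in QK_T(G/P)$, then
\[
 \ell(w)+\deg Q^d\le\tfrac13N^3+162N^2+540N.
\]
If every simple factor of $G$ has type {\rm A}, the same holds with $\frac1{12}$ in place of $\frac13$. The number of terms in the product is bounded by a function of $N$ alone.
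\end{theorem}

\begin{proof}
By Lemma~\ref{l.div}, the term occurs in a fixed product of at most $N$ divisor classes. Expand this product in the $P_i$. By Corollary~\ref{c.classical}, the term occurs in some $\bP_c$ with $\sum c_i\le N$. Lemma~\ref{l.lift} lifts it to a term $Q^{\tilde d}\OO^{\tilde w}$ of $\bP_c$ on $G/B$, with
\[
 \ell(w)+\deg Q^d=\ell(\tilde w)+2|\tilde d|.
\]
Since $\bP_c$ is a combination of products of at most $N$ divisor classes, Lemma~\ref{l.support} gives $\ell(\tilde w)\le128N^2$. Proposition~\ref{p.key} and the Lemma of Appendix~\ref{app} give $2|\tilde d|\le\frac13N^3+34N^2+540N$, with $\frac1{12}$ in type A. Adding these bounds proves the inequalities.

For the last statement, the pair $(\tilde w,\tilde d)$ determines $(w,d)$. By Lemma~\ref{l.support}, it is supported within distance $8N$ of a fixed set of at most $N$ nodes. As $\ell(\tilde w)$ and $|\tilde d|$ are bounded in terms of $N$, so is the number of such pairs.
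\end{proof}

\appendix
\section{Summing the inequalities}\label{app}

This appendix concerns only the coroot lattice.

\begin{lem*}
Let $d\ge0$, and let $c$ be a dominant weight with $\sum c_i\le N$. If \eqref{e.key} holds for every nonzero $\gamma$ admissible for $d$, then
\[
 2|d|\le\tfrac13N^3+34N^2+540N.
\]
In type {\rm A}, the same holds with $\frac1{12}$ in place of $\frac13$.
\end{lem*}

\begin{proof}
The bound is superadditive in $N$, and admissibility can be tested on each connected component of the support of $d$. So we may assume that the diagram is connected, of rank $n$, and that all $d_j\ge1$. The off-diagonal entries of the Cartan matrix are nonpositive, and hence
\begin{equation}\label{e.touch}
 \gamma\le\kappa\ \text{ and }\ \gamma_j=\kappa_j\quad\Longrightarrow\quad\pair{\gamma}{\alpha_j}\ge\pair{\kappa}{\alpha_j}.
\end{equation}
In particular, $\min(d,\kappa)$ is admissible for every dominant $\kappa$ in the coroot lattice.

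If $n\le8$, let $\kappa$ be the sum of the positive coroots. Its coordinates are at most $270$, and $\pair{\kappa}{\alpha_j}=2$. For $\gamma=\min(d,\kappa)$, inequality \eqref{e.key} gives $|d|\le|\gamma|+2|d-\gamma|\le270N$, as required.

Now let $n\ge9$, so that the type is classical, and number the nodes as in Bourbaki. Call the node $n$ in type B, and the nodes $n-1,n$ in type D, {\em half nodes}. Call the others {\em ordinary}. The {\em inner} nodes are all nodes in type A, and the nodes $j\le n-3$ in the other types. Attach an auxiliary node $0$ to node $1$, with $d_0=0$. In type A, also attach an auxiliary node $n+1$ to node $n$, with $d_{n+1}=0$.

\smallskip
\noindent{\em Step 1: a family of admissible elements.}
For an ordinary or auxiliary node $i$, define $\kappa^i$ in the coroot lattice by
\[
 \kappa^i_j=\begin{cases}
 d_i+2\operatorname{dist}(i,j)&\text{if $j$ is ordinary},\\ \lfloor d_i/2\rfloor+\operatorname{dist}(i,j)&\text{if $j$ is a half node}.
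 \end{cases}
\]
For a half node $i$, put $\kappa^i_i=d_i$, and for $j\neq i$ use the same formula with $d_i$ replaced by $2d_i+4$. Let $h$ have coordinates $2$ at ordinary nodes and $1$ at half nodes. One reads off from the Cartan matrices that $h$ is dominant, and that $\pair{\kappa^i}{\alpha_j}\ge0$ for $j\ne i$. Put
\[
 \lambda=\min_i\kappa^i,\qquad\gamma^s=\min(\lambda,sh)\quad\text{for }s=1,2,\dots.
\]
We have $\lambda\le d$, and each $\gamma^s$ is admissible by \eqref{e.touch}. Moreover $\pair{\gamma^s}{c}\le2sN$. All coordinates of $\gamma^1$ are positive, so \eqref{e.key} gives
\[
 n+1\le2N.
\]
Let $R$ be the least integer with $\lambda_j\le2R$ at all ordinary nodes. Since $\lambda_j\le\kappa^0_j\le2j$, we have $R\le n$. In type A, using $\kappa^{n+1}$ as well, we have $R\le N$.

\smallskip
\noindent{\em Step 2: the sum over $1\le s\le R$.}
Let $j$ be an inner node with $\lambda_j<d_j$. Then $\lambda_j=\kappa^i_j\ge2$ for some $i\ne j$. At the two neighbors of $j$, the values of $\lambda$ are at most $\lambda_j-2$ and $\lambda_j+2$, where an auxiliary neighbor has value $0$. Therefore
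\[
 \sum_{s=1}^R\pair{\gamma^s}{\alpha_j}\ge\sum_{s=1}^R\max\bigl(0,\,2-|\lambda_j-2s|\bigr)=2.
\]

Along the ordinary nodes, starting from node $0$, the function $\lambda$ moves in steps of size at most $2$ from $0$ to at least $2R-1$. So for each $1\le t\le R$ it takes a value in $\{2t-1,2t\}$. It follows that
\[
 \sum_{s=1}^R|\gamma^s|\ge\sum_{s,t=1}^R\bigl(2\min(s,t)-1\bigr)\ge\tfrac23R^3.
\]
Now add the inequalities \eqref{e.key} for $\gamma^1,\dots,\gamma^R$, discarding nonnegative terms:
\[
 2\sum_{j\text{ inner}}(d_j-\lambda_j)\le NR(R+1)-\tfrac23R^3\le\tfrac13N^3+2N^2.
\]
Since $2\sum_j\lambda_j\le2n(n+1)\le8N^2$, we conclude that
\begin{equation}\label{e.inner}
 2\sum_{j\text{ inner}}d_j\le\tfrac13N^3+10N^2.
\end{equation}

In type A, the function $\lambda$ returns to $0$ at node $n+1$, so for each $t<R$ it takes a value in $\{2t-1,2t\}$ a second time. Thus $\sum_s|\gamma^s|\ge\frac43R^3-R^2$. Every node is inner, and $NR^2-\frac43R^3\le\frac1{12}N^3$. Hence $2|d|\le\frac1{12}N^3+11N^2$, which finishes this case.

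\smallskip
\noindent{\em Step 3: the last three nodes in types {\rm B}, {\rm C}, and {\rm D}.}
Let $k$ be one of these nodes, and let $\kappa$ be four times the $k$th fundamental coweight. This lies in the coroot lattice and has coordinates at most $4n$. Put $\gamma=\min(d,\kappa)$. By \eqref{e.touch} and \eqref{e.key}, we have $4(d_k-\gamma_k)\le4nN$. So $d_k\le4n+nN\le4N^2$, because $9\le n<2N$. Together with \eqref{e.inner}, this gives $2|d|\le\frac13N^3+34N^2$.
\end{proof}

\end{document}
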